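\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{que}[thm]{Question}
\DeclareMathOperator{\NE}{NE}
\DeclareMathOperator{\EZ}{EZ}
\DeclareMathOperator{\runs}{runs}

\title{The Threshold for the Vanishing of the Second Term in Smith's Formula for the M\"obius Function of the Permutation Poset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Smith expressed the M\"obius function of an interval $[\sigma,\pi]$ of the permutation poset as a signed count of normal occurrences plus a second term, which is a sum over the interval. We find the threshold at which all coefficients of this sum vanish. Let $\pi$ be a random permutation of length $n$ and let $\sigma$ be the pattern of $k$ random letters of $\pi$. If $k\ge1000\sqrt n$, then with high probability all the coefficients are zero, so the first term alone gives $\mu(\tau,\pi)$ for every $\tau\in[\sigma,\pi]$. If $k=o(\sqrt n)$, then with high probability this is false. We also show that, for almost all $\pi$, the longest pattern with a nonzero second term has length between $n^{1/2+c}$ and $O(n^{2/3}\log n)$, where $c>0$ is an absolute constant.
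\end{abstract}

\section{Introduction}
A permutation $\pi$ \emph{contains} a permutation $\sigma$, written $\sigma\le\pi$, if some subsequence of $\pi$ is order-isomorphic to $\sigma$. Such a subsequence is an \emph{occurrence} of $\sigma$, and if there is none then $\pi$ \emph{avoids} $\sigma$. For example, $4635$ is an occurrence of $2413$ in $146325$. Containment is a partial order. Its M\"obius function is determined by $\mu(\pi,\pi)=1$ and $\sum_{\tau\in[\sigma,\pi]}\mu(\tau,\pi)=0$ for $\sigma<\pi$.

Following Bj\"orner's work on subword order \cite{Bjo}, this function was expressed through various kinds of normal occurrences for layered permutations \cite{SV}, for separable permutations \cite{BJJS} and for permutations with a fixed number of descents \cite{Smi16}. Smith \cite{Smi17} then proved, for all intervals, that
\begin{equation}\label{eq:smith}
\mu(\sigma,\pi)=(-1)^{|\pi|-|\sigma|}\NE(\sigma,\pi)+\sum_{\lambda\in[\sigma,\pi)}\mu(\sigma,\lambda)\EZ(\lambda,\pi).
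\end{equation}
Here $\NE$ counts normal occurrences and $\EZ(\lambda,\pi)$ is a signed count of the ways to cover $\pi$ by occurrences of $\lambda$. On the evidence of intervals with $|\pi|<9$ he conjectured that the second term is zero for a significant proportion of intervals, and he asked for which $\lambda\in[\sigma,\pi)$ the coefficient $\EZ(\lambda,\pi)$ is nonzero. The formula was extended to other pattern posets in \cite{Smi19}. Variants of it were used to find large values of $\mu(1,\pi)$ in \cite{JKKT} and a positive proportion of zeros of $\mu(1,\pi)$ in \cite{BJKM}.

We determine when the second term of a random interval has any nonzero coefficient. Let $\pi$ be uniformly random of length $n$ and let $\sigma$ be the pattern of $k$ uniformly chosen letters of $\pi$. Theorem~\ref{thm:main} shows that the threshold is $k=\sqrt n$. For all $k\ge1000\sqrt n$, with probability tending to $1$, every coefficient is zero and \eqref{eq:smith} reduces to its first term. For $k=o(\sqrt n)$, with probability tending to $1$, some coefficient is nonzero, and the one term formula fails for some $[\tau,\pi]$ with $\tau\ge\sigma$. We also consider all patterns of $\pi$ at once. For almost all $\pi$ the one term formula holds for every $\sigma$ of length at least $Cn^{2/3}\log n$, but fails for some $\sigma$ of length at least $n^{1/2+c}$.

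In Section~\ref{sec:prelim} we rewrite $\EZ$ as an alternating sum and bound the number of letters of a pattern that can move between its occurrences. The bound combines a theorem of Dudek, Grytczuk and Ruci\'nski on twins \cite{DGR} with the sampling argument used for unique coverage in \cite{DFHS}. In Section~\ref{sec:main} we prove the threshold. Above it we verify a sufficient condition from \cite{Smi17}, which builds on the interval blocks of \cite{ST}. Below it we construct a pattern whose alternating sum factorises into nonzero terms. In Section~\ref{sec:app} we bound the length of the longest exceptional pattern and say what remains open.

\section{Definitions and Preliminaries}\label{sec:prelim}
We regard $\pi$ as a set of $n$ points in the plane. An \emph{embedding} of $\lambda$ is a map from the letters of $\lambda$ to the points of $\pi$ that preserves both the horizontal and the vertical order. A \emph{partial embedding} may be undefined on some letters. We write $\iota_j$ and $\delta_j$ for the increasing and decreasing permutations of length $j$, and $\oplus$ and $\ominus$ for direct and skew sums. The inflation $\tau[\rho_1,\ldots,\rho_j]$ replaces the $i$th letter of $\tau$ by a block order-isomorphic to $\rho_i$. By the Erd\H{o}s--Szekeres theorem \cite{ES}, a permutation avoiding $\iota_{j+1}$ and $\delta_{j+1}$ has length at most $j^2$.

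The following notions are from \cite{Smi17}.

\begin{defn}
An \emph{adjacency} of $\pi$ is a maximal monotone block of points with consecutive positions and consecutive values. We call its first point a \emph{head} and its other points \emph{tails}, and we let $T$ be the set of all tails. The number of embeddings of $\sigma$ whose image contains $T$ is $\NE(\sigma,\pi)$.

An embedding is \emph{rightmost} if its image meets every adjacency in a final segment, possibly empty. We let $\EZ(\lambda,\pi)$ be the sum of $(-1)^{|\mathcal E|}$ over all sets $\mathcal E$ of rightmost embeddings of $\lambda$ whose images cover $\pi$. The interval $[\lambda,\pi]$ has a \emph{single block} if some point is used by no rightmost embedding of $\lambda$. In that case $\EZ(\lambda,\pi)=0$.
\end{defn}

We denote the second term of \eqref{eq:smith} by $D(\sigma,\pi)=\mu(\sigma,\pi)-(-1)^{n-|\sigma|}\NE(\sigma,\pi)$. Alternating sums like the one in the next lemma also appear in \cite{BJKM,JKKT}.

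\begin{lem}\label{lem:alt}
If $\lambda<\pi$ then
$$\EZ(\lambda,\pi)=\sum_{\substack{T\subseteq S\subseteq\pi\\ S\text{ avoids }\lambda}}(-1)^{n-|S|}=\sum_{\tau\in[\lambda,\pi)}D(\tau,\pi).$$
\end{lem}
\begin{proof}
A set of rightmost embeddings covers $\pi$ if and only if it covers the heads. By inclusion-exclusion, $\EZ(\lambda,\pi)=\sum_Z(-1)^{|Z|}\sum_{\mathcal E}(-1)^{|\mathcal E|}$, where $Z$ ranges over sets of heads and $\mathcal E$ over nonempty sets of rightmost embeddings that miss $Z$. The inner sum is $-1$ if $\pi\setminus Z$ contains $\lambda$ and $0$ otherwise. As $\sum_Z(-1)^{|Z|}=0$, the first equality follows. Grouping the sets $\pi\setminus Z$ by their patterns gives $\EZ(\lambda,\pi)=-\sum_{\tau\in[\lambda,\pi]}(-1)^{n-|\tau|}\NE(\tau,\pi)$. Adding $\sum_{\tau\in[\lambda,\pi]}\mu(\tau,\pi)=0$ gives the second equality.
\end{proof}

\begin{ex}
If $\pi=2143$ then $T=\{1,3\}$, and $T$ is the only superset of $T$ that avoids $21$. So $\EZ(21,2143)=1$. Correspondingly, $\mu(21,2143)=1$ while $\NE(21,2143)=0$.
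\end{ex}

\begin{defn}
The interval $[\sigma,\pi]$ is \emph{regular} if $\EZ(\lambda,\pi)=0$ for every $\lambda\in[\sigma,\pi)$.
\end{defn}

By \eqref{eq:smith} and Lemma~\ref{lem:alt}, the interval $[\sigma,\pi]$ is regular if and only if $D(\tau,\pi)=0$ for every $\tau\in[\sigma,\pi]$.

\subsection{Random Intervals}

\begin{defn}
Take $n$ independent uniform points in the unit square. Let $\pi$ be their pattern and let $\sigma$ be the pattern of the first $k$ points sampled. We call $[\sigma,\pi]$ a \emph{random interval of type $(k,n)$}.
\end{defn}

Thus $\pi$ is uniform, and each of its patterns of length $k$ is chosen with probability proportional to its number of occurrences. An event holds \emph{whp} if its probability tends to $1$ as $n\to\infty$.

\begin{prop}[{\cite[Theorem 1.2]{DGR}}]\label{prop:twins}
Fix $s\ge2$. Whp any $s$ pairwise disjoint order-isomorphic subsequences of $\pi$ have length $O(n^{s/(2s-1)})$.
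\end{prop}

We need a version that controls a whole family of embeddings.

\begin{lem}\label{lem:move}
Fix $s\ge1$ and $d\ge0$. Whp the following holds for all permutations $\gamma$. Let $\phi_1,\ldots,\phi_s$ be embeddings of $\gamma$ with disjoint images. Let $\Psi$ be a family of partial embeddings of $\gamma$, each undefined on at most $d$ letters, and none agreeing with any of $\phi_2,\ldots,\phi_s$ at any letter. Say that $\psi$ \emph{moves} $j$ if $\psi(j)$ is defined and differs from $\phi_1(j)$. Then the set $M$ of letters moved by members of $\Psi$ has size $O(n^{(s+1)/(2s+1)}\log n)$.
\end{lem}
\begin{proof}
For each letter of $M$ choose a member of $\Psi$ that moves it, which gives a list of $|M|$ maps. At least half of the letters of $M$ are undefined in at most $2d$ maps of the list. For some $i\ge0$, a proportion $\Omega(1/\log n)$ of these letters are moved by between $2^i$ and $2^{i+1}$ maps. Retain each map independently with probability $2^{-i-1}$. With probability at least $4^{-d}/8$, such a letter is moved by exactly one retained map while all other retained maps agree with $\phi_1$ on it. So for some choice of retained maps $\Omega(|M|/\log n)$ letters have this property. At least a quarter of them, forming a set $M'$, are moved in the same direction, say up and to the right.

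For $j\in M'$ let $\chi(j)=\psi_j(j)$, where $\psi_j$ is the retained map that moves $j$. If $j$ precedes $j'\in M'$ in either coordinate, then in that coordinate
$$\chi(j)=\psi_j(j)<\psi_j(j')=\phi_1(j')<\chi(j').$$
Hence $\chi,\phi_1,\ldots,\phi_s$ are embeddings of $M'$ that differ pairwise at every letter. Each point is an image of at most $s+1$ letters, so we can greedily keep $|M'|/(s+1)^2$ letters on which the $s+1$ images are disjoint. Proposition~\ref{prop:twins} now gives the bound.
\end{proof}

A \emph{run} of a set $R$ of letters of a permutation is a maximal subset of $R$ with consecutive positions, or a maximal subset with consecutive values. Let $\runs(R)$ be the total number of runs of the two kinds. Runs are determined by their starting places and their lengths. So in a random permutation of length $N$, the expected number of sets of size $u$ with at most $\ell$ runs is at most
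\begin{equation}\label{eq:runs}
\binom Nu^{-1}\sum_{j\le\ell}\binom{2N}j\binom{2u}j.
\end{equation}

\begin{lem}\label{lem:runs}
Whp every $R\subseteq\pi$ with $1\le|R|\le n/2$ has $\runs(R)>\min(5|R|/6,\,n^{3/4})$.
\end{lem}
\begin{proof}
For $u\le n^{4/5}$ and $\ell=5u/6$, the expression \eqref{eq:runs} is at most $(u/n)^u4^u(7n/u)^{5u/6}\le(28n^{-1/30})^u$. For $n^{4/5}<u\le n/2$ and $\ell=n^{3/4}$ it is at most $2^{-u}\exp(O(n^{3/4}\log n))$. These bounds sum to $o(1)$.
\end{proof}

\section{The Main Result}\label{sec:main}

\subsection{Intervals with a Single Block}
We first treat all long patterns simultaneously.

\begin{prop}\label{prop:long}
There is a constant $C$ such that whp $[\lambda,\pi]$ has a single block for every $\lambda<\pi$ with $|\lambda|\ge Cn^{2/3}\log n$.
\end{prop}
\begin{proof}
Suppose that the rightmost embeddings of $\lambda$ cover $\pi$. Call a letter \emph{fixed} if they all agree on it and \emph{movable} otherwise. Let $m$ be the number of movable letters, so $m\ge1$. Lemma~\ref{lem:move} with $s=1$ gives $m=O(n^{2/3}\log n)$, and we choose $C$ so that $|\lambda|\ge10m$. Let $F$ be the image of the fixed letters and let $R=\pi\setminus F$.

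Every point of $R$ is an image of a movable letter. The fixed letters confine all images of a movable letter to one position run and one value run of $R$. Therefore $\runs(R)\le2m$, and every run of $R$ has at least two points.

No point $p\in R$ lies in two runs of size two. Otherwise the movable letter sent to $p$ would have a second image $p'$ in both runs, so $p$ and $p'$ would be neighbours in an adjacency. No other letter could be sent to $p$ or $p'$, since two letters confined to two points are fixed. Some rightmost embedding would then use the left one of $p,p'$ without the right one, which is impossible. Summing the reciprocal sizes of the two runs through each point gives $\runs(R)\le(\frac12+\frac13)|R|$.

If $|R|\le n/2$ this contradicts Lemma~\ref{lem:runs}. Otherwise $9m\le|F|<n/2$ and $\runs(F)\le2m+2$, which contradicts the same lemma.
\end{proof}

For shorter patterns we use the fact that they contain $\sigma$.

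\begin{lem}\label{lem:planted}
Let $[\sigma,\pi]$ be a random interval of type $(k,n)$ with $k\ge1000\sqrt n$. Whp every embedding of $\sigma$ sends each letter to within distance $O(\log^4n/\sqrt n)$ of the sampled point that defines it.
\end{lem}
\begin{proof}
Identify the letters of $\sigma$ with the first $k$ points. Join two letters if they are consecutive in position or in value in $\sigma$. Let $U$ be a connected component of the set of letters moved by an embedding $\psi$, and let $u=|U|$. The runs of $U$ in $\sigma$ are the vertices of a connected graph with one edge for each letter of $U$, so there are at most $u+1$ of them. By \eqref{eq:runs}, the expected number of sets of size $u$ with at most $u+1$ runs is at most $2k(8e)^u\le2k\cdot22^u$.

Each run of $U$ is bounded by unmoved letters or by the edge of the square, and $\psi$ keeps the run between these bounds. In particular $\psi(U)$ misses $\sigma\setminus U$. There are two cases.

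Suppose that $v=\lceil u/2\rceil$ letters of $U$ are sent outside $\sigma$. There are at most $2^un^v$ choices for these letters and their images. Given the orders of the first $k$ points, there are at least $k^v$ equally likely ways to insert the $v$ images into the horizontal order. At most $\prod_i\binom{u_i+v_i}{v_i}\le4^u$ of them are compatible with $\psi$, where the $i$th position run has $u_i$ letters, $v_i$ of them chosen. The same holds independently in the vertical order. So this case has conditional probability at most $2^u16^u(n/k^2)^v\le0.032^u$.

Otherwise at least $u/2$ letters of $U$ are sent into $U$. A third of the pairs $\{j,\psi(j)\}$ can be chosen disjoint, so $U$ contains two disjoint order-isomorphic sets of size $\lceil u/6\rceil$. The pattern of $U$ is uniform and independent of its sets of positions and values. So this case has conditional probability at most $3^u/\lceil u/6\rceil!$.

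The sum of $2k\cdot22^u(0.032^u+3^u/\lceil u/6\rceil!)$ over $u\ge\log^2n$ is $o(1)$. Hence whp no embedding moves $\log^2n$ consecutive letters in either order. Whp the coordinates of the first $k$ points leave no gap longer than $\log^2n/k$, and the lemma follows.
\end{proof}

\begin{prop}\label{prop:above}
If $[\sigma,\pi]$ is a random interval of type $(k,n)$ with $k\ge1000\sqrt n$, then whp $[\lambda,\pi]$ has a single block for every $\lambda\in[\sigma,\pi)$.
\end{prop}
\begin{proof}
By Proposition~\ref{prop:long} we may assume $|\lambda|<Cn^{2/3}\log n$. Fix an occurrence of $\sigma$ in $\lambda$. In each coordinate, every other letter of $\lambda$ lies between two consecutive letters of this occurrence or beyond an extreme one. By Lemma~\ref{lem:planted} and the bound on gaps in its proof, all images of a given letter of $\lambda$ lie in a square of side $O(\log^4n/\sqrt n)$. Whp every such square contains $O(\log^8n)$ points. So the embeddings of $\lambda$ use only $O(n^{2/3}\log^9n)<n$ points in total.
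\end{proof}

\subsection{A Pattern with Nonzero Coefficient}
In this subsection we prove the following.

\begin{prop}\label{prop:below}
There is an absolute constant $c>0$ such that, if $[\sigma,\pi]$ is a random interval of type $(k,n)$ with $k=o(\sqrt n)$, then whp some $\lambda\in[\sigma,\pi)$ has $|\lambda|\ge n^{1/2+c}$ and $\EZ(\lambda,\pi)\ne0$.
\end{prop}

The idea is to divide the square into finitely many tiles and to build $\lambda$ around a long core that occurs in only finitely many places. Each place of the core determines where the other parts of $\lambda$ must lie, and avoiding $\lambda$ there amounts to avoiding one monotone pattern in one tile. The sum in Lemma~\ref{lem:alt} then factorises over the tiles, and the Erd\H{o}s--Szekeres theorem prevents the factors from cancelling.

Fix a small $\varepsilon>0$. It suffices to succeed with probability $1-O(\varepsilon)-o(1)$. We use absolute constants $m$ and $r=5m^2$, the constant $b=103r+\lceil1/\varepsilon\rceil+3$, and a constant $B$ depending on $b$. The values of $m$ and $B$ are specified below. Put
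$$a=\lceil3\sqrt k+\log n\rceil,\qquad\omega=\min\bigl(\log\log n,\ \log(\sqrt n/a^2)\bigr),\qquad\eta=\omega^{-B-1},\qquad\vartheta=\omega^B/n,$$
so that $\omega\to\infty$. Let $L$ be the least odd integer with $K:=L^2\ge n^{1/2+1/(4r)}$, and let $A=mL$.

Since $\binom ka/a!\le(e^2/9)^a$, whp $\sigma$ avoids $\iota_{a+1}$ and $\delta_{a+1}$. Let $\alpha$ be a longest permutation that contains $\sigma$ and avoids these two patterns. Then $|\alpha|\le a^2$. Also $\alpha$ contains $\iota_a$ and $\delta_a$, as otherwise $\alpha\oplus1$ or $\alpha\ominus1$ would be a longer choice.

\paragraph{Slots.}
Let $(\beta_1,\ldots,\beta_7)=(\alpha,\iota_{a+1},\delta_{a+1},\iota_{A+1},\delta_{A+1},\iota_2,\delta_2)$. For a \emph{core} $\gamma$ of length $K$, to be chosen in Lemma~\ref{lem:core}, put
\begin{align*}
\lambda_1&=\beta_7\oplus\cdots\oplus\beta_1\oplus\gamma\oplus\beta_1\oplus\cdots\oplus\beta_7,\\
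\lambda_2&=25314[\iota_b\ominus\delta_b,\ \iota_b\oplus\delta_b,\ \lambda_1,\ \iota_b\oplus\delta_b,\ \iota_b\ominus\delta_b],\\
\lambda_3&=25314[1,1,\lambda_2,1,1].
\end{align*}
The $26$ displayed blocks of $\lambda_3$ other than the core are its \emph{slots}. The copies of $\beta_i$ before and after the core are the \emph{diagonal} slots $-i$ and $i$. Each of the four quadrants NW, NE, SE and SW has two \emph{inner} slots, $\iota_b$ and $\delta_b$, and one \emph{outer} slot $1$. We shall obtain $\lambda$ by adding boundedly many letters to $\lambda_3$.

\paragraph{Tiles.}
Take five squares on the main diagonal, called \emph{stations}. These are $Q_1=[\eta,2\eta]^2$, the squares $Q_2,Q_3,Q_4$ of side $\varepsilon$ centred at heights $\frac14,\frac12,\frac34$, and $Q_5=[1-2\eta,1-\eta]^2$. Divide each station into $21\times21$ equal squares and extend all their sides to form a grid on the unit square. The rectangles of this grid inside $I=[\eta,1-\eta]^2$ are \emph{tiles}. Number the diagonal tiles of each station $-10,\ldots,10$. Those numbered $-5,\ldots,5$ are \emph{zones}, and zone $0$ is the \emph{centre} of the station. All other tiles in $I$ are \emph{ordinary}.

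The \emph{frame} outside $I$ is tiled as follows. The top side has the \emph{corner tile} $[1-2\eta,1]\times[1-\eta,1]$. Its \emph{side tiles} are the pieces into which $[\eta,1-2\eta]\times[1-\eta,1]$ is cut by the grid and by four vertical \emph{extra lines}. The first extra line passes between $Q_2$ and $Q_3$, and the other three pass through the centre of $Q_3$. Extra lines do not subdivide any other tiles. Here and below, a rule given for the top side or the NW quadrant applies to the other three with all directions rotated.

\paragraph{Layouts.}
A \emph{layout} has a \emph{base} station, whose centre holds the core, and assigns to each slot a \emph{place}, which is a tile or an edge of a tile. A layout may have one \emph{active} slot, whose place is the tile that the layout \emph{tests}. The other slots are \emph{passive}. We use the following layouts.
\begin{enumerate}[(i)]
\item Each zone is tested by two layouts, with active patterns $\beta_j$ given by this table.
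$$\begin{array}{c|cccccc}
\text{zone}&0&\pm1&\pm2&\pm3&\pm4&\pm5\\\hline
j\text{ (increasing)}&4&2&2&6&4&6\\
j\text{ (decreasing)}&5&3&7&3&7&5
\end{array}$$
For a zone of $Q_s$ with $s>1$ the base is $Q_{s-1}$ and the active slot is $j$. For a zone of $Q_1$ the base is $Q_2$ and the active slot is $-j$.
\item Each ordinary tile is tested by two layouts, based at a station that shares no row or column with it. The active slots are the two inner slots of the quadrant in which the tile lies.
\item Each top side tile is tested by the outer NW slot. The base is the nearest station whose columns are all to the right of the tile.
\item The top corner tile is tested by the outer NE slot, with base $Q_3$.
\item We add \emph{idle} layouts with no active slot, at least one at each station, until every station is the base of exactly $m^2$ layouts.
\end{enumerate}
The number of tiles is an absolute constant, so $m$ can be taken to be one. There are $r$ layouts in total.

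A passive diagonal slot $i$ is placed on tile $i$ of the base if $|i|\le5$, and on the top edge of that tile if $|i|\ge6$. In case (i), the slots beyond the active one use the station of the tested zone instead of the base.

Let $Q$ be the base, or in case (i) the smallest square containing both stations involved. Let $Q'=Q$ in cases (iii) and (iv), and $Q'=I$ otherwise. The two inner NW slots, when passive, are placed on the top side of $Q'$, in the second and third columns of $Q$. There is one exception: if the right one of the two is active, the left one is placed on the left side of $Q'$, in the top row of $Q$. A passive outer NW slot is placed in the top row of the unit square, on the line through the left side of $Q'$. In the layout that tests the top corner tile it is placed on the first extra line instead.

In every layout the places have the horizontal and vertical order required by $\lambda_3$, except that some lie on a common line. For case (i) this holds because zone $i$ is only tested with $j\ge|i|$.

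\paragraph{Marked points.}
Thicken every grid line and extra line to a strip of width $1/(\omega n)$, divided lengthwise into three \emph{bands}. In each layout, enlarge each place to a rectangle called a \emph{cell}. The cell of a tile extends into the nearest band of each bounding line. The cell of an edge is \emph{thin}: it runs along the middle band of its line and extends into the nearest bands at its ends. Each thin cell has its own substrip of the middle band, and the substrips of a layout are ordered as $\lambda_3$ requires.

In the middle ninth of each centre choose $m^2$ square \emph{boxes} $B_t$, one for each layout $t$ based there. They have disjoint projections, their sides are a fixed fraction of the side of the centre, and they are arranged as a skew sum of $m$ copies of $\iota_m$. We mark the following points.
\begin{itemize}
\item Each side of each cell of layout $t$ has an \emph{anchor} on the line extending that side, with its other coordinate in the range of $B_t$. The top side of the outer NW cell and its three rotations lie on the boundary of the square and have no anchor.
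\item Layout $t$ has three more anchors in the horizontal range of $B_t$, making $103$. One is in the middle band below the centre of its base. The other two bound their own substrip of the middle band above that centre. This substrip contains two \emph{guards}, in increasing order, one just left and one just right of the range of $B_t$.
\item Each anchor of $t$ has two \emph{clamps} in $B_t$. They come immediately before and after the anchor in the coordinate that it has in the range of $B_t$.
\item Each thin cell contains a marked copy of the pattern of its slot.
\item Each zone $i$ with $2\le|i|\le5$ has a \emph{spare} point in the band above it. This point is in the right third if $\beta_{|i|}$ is increasing and in the left third otherwise. The passive cells of the zone include it and the two active cells do not.
\item Each layout $t$ has a \emph{key} $w_t$. In cases (i) and (ii) it is in the upper third of the band to the right of the tested tile if the active pattern is increasing, and of the band to its left otherwise. The active cell of $t$ includes it and the other cells of that tile do not. In cases (iii) and (iv) it is in the middle of the tested tile. For an idle layout it is the marked point of the outer NW cell.
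\end{itemize}
Two more rules concern the frame. First, in the band above the line $y=1-\eta$, the lower anchors of the active cells of the top side lie above all other marked points. They rise as the tile moves to the right, ending with the corner tile. Second, the layout that tests the top corner tile is compressed at the top. The upper side of its active cell, the lower side of its outer NW cell, and the marked point of the latter are at distances in $[4\vartheta,5\vartheta]$, $[2\vartheta,3\vartheta]$ and $[0,\vartheta]$ from the top of the square. The anchors of these two sides, and the lower anchor of the corner tile, lie with their clamps in the middle bands of the three remaining extra lines, one on each line.

Orders not specified above are fixed arbitrarily. Let $B$ be the number of marked points.

\begin{lem}\label{lem:cells}
Each key lies in exactly one cell. A thin cell contains no marked points other than its own copy. An active cell in the frame contains no marked point other than its key. No cell of a zone contains an anchor or a guard.
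\end{lem}
\begin{proof}
The first two claims hold by construction. Guards and thin cells lie in middle bands between tiles, so only anchors need checking.

The anchors of a layout lie in the row or column of the centre of its base. This row and column contain no other zone and no place of that layout. So none of these anchors lies in the centre or in its nearest bands, which proves the claim about zones.

Now take an active cell on the top side. The only anchors above its lower side are those near the top of the square and the lower anchors of tiles further to the right. The former, and the lower anchor of the corner tile, lie in middle bands of extra lines. The lower anchor of a side tile lies to the right of that tile, by the choice of its base. So none of them is in the cell.
\end{proof}

We next find the marked points in $\pi$. The transverse coordinates of the marked points in one strip form a \emph{group}. So do the three consecutive coordinates of an anchor and its clamps, unless they already belong to an extra line. Every other coordinate of a marked point is a group by itself. We require the first member of each group to lie in a prescribed interval, and the other members to follow it in the prescribed order within distance $1/(\omega n)$. The intervals are chosen short enough to respect the description above. Twelve of them have length $\vartheta$, and all others have length $\Omega(\eta)$. Those for the extra lines and for the clamps in $Q_2,Q_3,Q_4$ have length $\Omega(1)$.

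For the groups containing clamps we identify each $B_t$ affinely with $[-1,1]^2$ and use the same intervals $J_i\subseteq[-\frac13,\frac13]$ for all $t$, where $i$ indexes these groups in one layout. The $J_i$ have a common constant length and are separated by at least nine times that length. A \emph{scaffold} is a tuple of distinct points, from the last $n-k$ sampled, that meets all these requirements.

\begin{lem}\label{lem:scaffold}
Suppose that a property holds whp conditional on a fixed tuple being a scaffold. Then whp some scaffold has that property.
\end{lem}
\begin{proof}
Form a graph whose vertices are the groups, with one edge for each marked point joining its two groups. This graph is a forest. Each component grows from one grid line or from one interval of length $\vartheta$, through anchors and their clamps. A subtree with $e$ edges, whose intervals have lengths $\ell_v$, is realised $\Theta(n\omega^{1-e}\prod_v\ell_v)$ times in expectation. If no $\ell_v$ is $\vartheta$, this is $n\omega^{-O(1)}$. Otherwise the subtree consists of points on one extra line and their clamps. These belong to layouts based at $Q_2$, $Q_3$ or $Q_4$, so its other intervals have length $\Omega(1)$ and the expectation is $\Omega(\omega^{B+1-e})$.

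Thus the expected number $E_F$ of realisations of every nonempty subforest $F$ tends to infinity. Let $N$ be the number of scaffolds. If the points representing $F$ are given, the expected number of completions to a scaffold is $O(\mathbb EN/E_F)$. Summing over the possible overlaps of two scaffolds gives $\mathbb EN^2=(1+o(1))(\mathbb EN)^2$, so whp $N\ge\mathbb EN/2$. The expected number of scaffolds without the property is $o(\mathbb EN)$, and Markov's inequality completes the proof.
\end{proof}

From now on we condition on a fixed tuple being a scaffold. The locations of the groups are then independent and uniform in their intervals, and the unmarked points are independent and uniform. Whp the unmarked points other than the first $k$ contain a Poisson process of intensity $n/2$, independent of $\sigma$. The following also hold whp.
\begin{enumerate}[(a)]
\item No unmarked point has a coordinate within $1/(\omega n)$ of a group. The four slivers removed from the corner tiles, of area $O(1/(\omega n))$, are empty.
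\item No other point is within distance $\log^3n/K$ of a marked point, and no marked point is a tail.
\item Apart from the twelve groups near the boundary, distinct groups and tails differ by at least $1/\log n$ in each common coordinate. Every square of side $1/\log^2n$ contains at least $n/\log^5n$ points.
\item The middle ninths of the zones $\pm1,\ldots,\pm5$ contain $\alpha,\iota_a,\delta_a,\iota_A,\delta_A$, respectively.
\end{enumerate}
The first three follow from first moments and Chernoff bounds. For (d) we use the greedy scan described in \cite{HK}. To embed a pattern of length $h$ in a square of side $s$, cut the square into $h$ columns. Going through the letters by increasing value, take the lowest Poisson point in the letter's column that is above the previous point. The expected total rise is $2h^2/(ns)$. This is $o(s)$, since $s=\Omega(\eta)$ and $h\le\max(a^2,A)=o(\eta\sqrt n)$.

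We now choose the core. Its copies are found by matching small squares, as in \cite{DGR}, inside the usual extremal arrangement for the Erd\H{o}s--Szekeres theorem.

\begin{lem}\label{lem:core}
Whp there is a permutation $\gamma$ of length $K$, with a distinguished letter for each clamp of a layout, such that:
\begin{enumerate}[(1)]
\item its longest increasing and longest decreasing subsequences have length $L$;
\item for each $t$ it has an embedding in $B_t$ sending the distinguished letters to the corresponding clamps of $t$;
\item every embedding of $\gamma$ in $\pi$ sends the distinguished letters to the corresponding clamps of a single layout.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\xi_{t,i}\in J_i$ be the location of the $i$th clamp group in $B_t$, and fix numbers $e_i\in\{0,1\}$. Reparametrise the axes of $B_t$ by increasing piecewise linear bijections of $[-1,1]$, with slopes in $[\frac12,2]$, that translate $J_i$ by $\xi_{1,i}-\xi_{t,i}+e_i/L$. The $i$th group now lies at $\xi_i=\xi_{1,i}+e_i/L$ in every box. These maps depend only on the differences $\xi_{1,i}-\xi_{t,i}$. Given the differences, $\xi_i$ is uniform on an interval whose length is positive and has a law independent of $n$. Hence whp $\xi_i$ avoids any set of measure $o(1)$ constructed from the differences and the unmarked points.

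Consider the squares of side $1/L$ centred at $(p/L,q/L)$, where $p$ and $q$ are integers, $p+q$ is even and $|p|+|q|\le L-1$. Call these $K$ squares \emph{black}. They can be partitioned into $L$ increasing chains of length $L$, and also into $L$ decreasing chains of length $L$. So any choice of one point in each black square satisfies (1).

Split every column and row of squares into $\lceil\omega L\rceil$ subcolumns and subrows. After thinning, the unmarked points in the $r$ boxes give $r$ independent Poisson processes on $[-1,1]^2$ of uniform intensity $n\omega^{-O(1)}$. Go through the black squares in turn. In each, choose uniformly a subsquare that is hit by all $r$ processes and whose subcolumn and subrow are still unused. At least $K$ subsquares have unused subcolumn and subrow. Independently, each is hit by all processes with probability $\omega^{-O(1)}(n/K^2)^r$. Since $K(n/K^2)^r=\Theta(n^{1/(4r)})$, whp every choice is possible. We obtain a permutation $\gamma_0$ with an embedding $\phi_t$ in each $B_t$. By symmetry, the used subcolumns of a column form a uniformly random subset of the given size. So whp the letters of $\gamma_0$ leave no gap longer than $\log^2n/K$ in $[-\frac12,\frac12]$, in either coordinate.

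Let $d=2B$, and let $\psi$ be a partial embedding of $\gamma_0$ in the unmarked points, undefined on at most $d$ letters. Give letter $j$ colour $t$ if $\psi(j)=\phi_t(j)$. Note that
$$\frac{r+1}{2r+1}=\frac12+\frac1{4r+2}<\frac12+\frac1{4r}.$$
So Lemma~\ref{lem:move}, applied to the uncoloured letters, shows that there are $o(K)$ of them. The boxes have disjoint projections, and hence so do the bounding rectangles of the colour classes in $[-1,1]^2$. These rectangles cover the diamond $|x|+|y|\le1$ up to area $o(1)$. One of them has a horizontal projection meeting $[-\frac12,\frac12]$ in length at least $1/(2r)$. It alone covers those columns, so its vertical projection contains $[-\frac12,\frac12]$ up to $o(1)$. It alone covers those rows, so its horizontal projection is $[-1,1]$ up to $o(1)$. Thus all but $o(K)$ letters have one colour, which we call $t(\psi)$. Every letter has a coordinate of absolute value at most $\frac12+o(1)$, and in that coordinate it lies between two letters of colour $t(\psi)$. Therefore $\psi$ takes no value in any other box.

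Call $j$ \emph{loose} if $\psi(j)$ is defined and differs from $\phi_{t(\psi)}(j)$ for some such $\psi$. Applying Lemma~\ref{lem:move} once for each colour shows that at most $Kn^{-\Omega(1)}$ letters are loose. By the first paragraph, whp each $\xi_i$ lies in an unused subcolumn or subrow, at distance at least $n^{-0.9}$ from its boundary, and none of the $d+1$ nearest letters on either side of $\xi_i$ is loose.

All this holds whp for every one of the boundedly many choices of the $e_i$. Choose them so that each $\xi_i$ lies in a column or row of even index. The clamps then lie in distinct black squares. Replace the letters of $\gamma_0$ in those squares by the clamps. This gives the same pattern $\gamma$ in every box, and it satisfies (1) and (2).

An embedding of $\gamma$ in $\pi$ restricts to a partial embedding $\psi$ as above, since at most $B$ letters of $\gamma_0$ were replaced and at most $B$ are sent to marked points. Consider a distinguished letter. In each of the four directions, $\psi$ agrees with $\phi_{t(\psi)}$ on one of the $d+1$ nearest letters of $\gamma_0$. So the distinguished letter is sent to within $O(\log^2n/K)$ of the corresponding clamp of $t(\psi)$. By (b) it is sent to that clamp.
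\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:below}]
By Lemma~\ref{lem:scaffold}, whp some scaffold satisfies (a)--(d) and the conclusion of Lemma~\ref{lem:core}. The expected number of tails is less than $2$, and the expected number in a fixed rectangle tends to twice its area. So with probability $1-O(\varepsilon)-o(1)$ there are also at most $1/\varepsilon$ tails, all in ordinary tiles.

For a layout $t$, take the copy of $\gamma$ in $B_t$, the anchors and guards of $t$, and a copy of the pattern of each slot drawn in its cell. The resulting permutation $\lambda$ does not depend on $t$. It contains $\alpha$, and hence $\sigma$, and its length is at least $K$ and is $O(K)$. An idle layout and (d) show that $\lambda\le\pi$. We take $c=1/(4r)$, and it remains to show that $\EZ(\lambda,\pi)\ne0$.

By Lemma~\ref{lem:core}, an embedding of $\lambda$ uses the clamps of one layout $t$. The clamps force the anchors, which force the guards and confine each slot to its cell. The guards and the three additional anchors confine the core to a rectangle $C_t\supseteq B_t$. The rectangles $C_t$ are disjoint and contain only points of the centres. For $S\subseteq\pi$, let $g_t(S)=1$ if $S$ contains the anchors and guards of $t$, a copy of $\gamma$ in $C_t$ with its distinguished letters at the clamps of $t$, and the pattern of every slot in its cell. Otherwise let $g_t(S)=0$. Then $S$ avoids $\lambda$ if and only if $\prod_t(1-g_t(S))=1$.

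Let $W$ be the set of keys, all of which are heads. By Lemma~\ref{lem:cells}, the only key on which $g_t$ depends is $w_t$. Summing over the keys first in Lemma~\ref{lem:alt} gives
\begin{equation}\label{eq:keys}
\EZ(\lambda,\pi)=\sum_{T\subseteq S\subseteq\pi\setminus W}(-1)^{n-|S|}\prod_t\bigl(g_t(S\cup\{w_t\})-g_t(S)\bigr).
\end{equation}
The product is $0$ or $1$. It is $1$ exactly when the following three conditions hold.
\begin{itemize}
\item $S$ contains all anchors, guards and clamps, and all points of thin cells other than keys.
\item $S$ contains the required copy of $\gamma$ in each $C_t$, and the pattern of each passive slot placed on a zone.
\item In each active cell $S$ avoids the pattern of the slot, but contains it once the key is added.
\end{itemize}
Every zone other than a centre is a passive place of an idle layout, so the last two conditions force the spare points into $S$. Thus $S$ contains all marked points except the keys. Every other point lies in one tile, and each remaining condition involves only one tile. So \eqref{eq:keys} is, up to sign, a product over the tiles of sums $\sum_X(-1)^{|X|}$, where $X$ ranges over the \emph{admissible} sets of unmarked heads in the tile, meaning those that meet its conditions. We show that no factor is zero.

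In a frame tile only the empty set is admissible.

In a zone $\pm2,\ldots,\pm5$ the two tests force $X$ to be a copy of $\iota_a$, $\delta_a$, $\iota_A$ or $\delta_A$, respectively. In a zone $\pm1$ the set $X$ contains $\alpha$ and avoids $\iota_{a+1}$ and $\delta_{a+1}$, so it is a copy of $\alpha$ by maximality. In each case all admissible sets have the same size, and the copy given by (d) is admissible.

In a centre, $S$ contains $m^2$ disjoint copies of $\gamma$ and avoids $\iota_{A+1}$ and $\delta_{A+1}$. So it has exactly $m^2K=A^2$ points there, and again all admissible sets have the same size. The copies given by Lemma~\ref{lem:core} provide one, because the longest increasing and longest decreasing subsequences of their union have length $A$.

Finally, consider an ordinary tile. Besides their keys, its two active cells contain at most $b-3$ forced points, namely anchors and tails. The lines through these points and the keys cut the tile into strips. By (a) and (c), the unmarked heads lie only in rectangles of this subdivision whose sides are $\Omega(1/\log n)$. Admissibility depends only on the order of the coordinates, so it makes sense for any finite set in general position in these rectangles, whether or not its points belong to $\pi$.

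There is an admissible set in this wider sense. Put a tiny increasing sequence $X_1$ just below and to the left of the right key, and a tiny decreasing sequence $X_2$ just below and to the right of the left key. Anchors in the left and right bands have heights in the middle third, so no forced point is above and to the right of $X_1$. An increasing sequence that misses $X_1$ and the key has at most $b-2$ points. Hence we can choose $|X_1|\ge1$ so that the longest increasing sequence has length $b-1$ without the right key and $b$ with it. This choice does not depend on $|X_2|\ge1$, which we choose symmetrically.

Let $j\le(b-1)^2$ be the largest size of an admissible set in the wider sense. Such a set can be moved, without changing any order, so that each of its points may vary freely in a square of side $1/\log^2n$. By (c), $\pi$ has at least $(n/\log^5n)^j$ admissible sets of size $j$. It has no larger ones and $O(n^{j-1})$ smaller ones. So this factor is nonzero as well, and $\EZ(\lambda,\pi)\ne0$.
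\end{proof}

\subsection{The Threshold}

\begin{thm}\label{thm:main}
Let $[\sigma,\pi]$ be a random interval of type $(k,n)$, where $1\le k=k(n)\le n$.
\begin{enumerate}[(1)]
\item If $k\ge1000\sqrt n$, then whp $[\sigma,\pi]$ is regular, so that
$$\mu(\tau,\pi)=(-1)^{|\pi|-|\tau|}\NE(\tau,\pi)\qquad\text{for every }\tau\in[\sigma,\pi].$$
\item If $k=o(\sqrt n)$, then whp $[\sigma,\pi]$ is not regular. Moreover, whp the displayed equality fails for some $\tau\in[\sigma,\pi]$ of length at least $n^{1/2+c}$, where $c>0$ is an absolute constant.
\end{enumerate}
\end{thm}
\begin{proof}
Part (1) follows from Proposition~\ref{prop:above} and \eqref{eq:smith}. For part (2), take $\lambda$ from Proposition~\ref{prop:below}. By Lemma~\ref{lem:alt}, some $\tau\in[\lambda,\pi)$ has $D(\tau,\pi)\ne0$.
\end{proof}

\section{Applications}\label{sec:app}
Theorem~\ref{thm:main} concerns a typical pattern of $\pi$. If we ask for the one term formula for all patterns above some length, then that length is greater by a power of $n$.

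\begin{cor}\label{cor:all}
There are absolute constants $c,C>0$ such that, for all but $o(n!)$ permutations $\pi$ of length $n$, some $\sigma\le\pi$ has $D(\sigma,\pi)\ne0$, and the greatest length $\ell(\pi)$ of such a $\sigma$ satisfies
$$n^{1/2+c}\le\ell(\pi)\le Cn^{2/3}\log n.$$
\end{cor}
\begin{proof}
The upper bound follows from Proposition~\ref{prop:long} and \eqref{eq:smith}. The lower bound is Theorem~\ref{thm:main}(2) with $k=1$.
\end{proof}

In particular, the proportion of permutations $\pi$ for which normal occurrences give $\mu(\sigma,\pi)$ for all $\sigma$ tends to zero.

\begin{rem}
Theorem~\ref{thm:main}(2) does not assert that $D(\sigma,\pi)$ itself is nonzero, and for $k=1$ that assertion is false. If $\pi$ has both an increasing and a decreasing adjacency of length at least two, then $\NE(1,\pi)=0$, and $\mu(1,\pi)=0$ by \cite{BJKM}. Such permutations have asymptotic proportion at least $(1-1/e)^2$, also by \cite{BJKM}.
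\end{rem}

We leave two questions open.

\begin{que}
If $k\to\infty$ and $k=o(\sqrt n)$, is $D(\sigma,\pi)$ nonzero whp for a random interval of type $(k,n)$?
\end{que}

\begin{que}
Does $\log\ell(\pi)/\log n$ converge in probability? By Corollary~\ref{cor:all}, any limit lies in $(\frac12,\frac23]$.
\end{que}

\begin{thebibliography}{99}
\bibitem{Bjo} A. Bj\"orner, The M\"obius function of subword order, in \emph{Invariant Theory and Tableaux}, IMA Vol. Math. Appl. 19, Springer, 1990.
\bibitem{BJKM} R. Brignall, V. Jel\'inek, J. Kyn\v{c}l and D. Marchant, Zeros of the M\"obius function of permutations, \emph{Mathematika} 65 (2019); arXiv:1810.05449.
\bibitem{BJJS} A. Burstein, V. Jel\'inek, E. Jel\'inkov\'a and E. Steingr\'imsson, The M\"obius function of separable and decomposable permutations, \emph{J. Combin. Theory Ser. A} 118 (2011).
\bibitem{DFHS} E. D. Demaine, U. Feige, M. Hajiaghayi and M. R. Salavatipour, Combination can be hard: approximability of the unique coverage problem, \emph{SIAM J. Comput.} 38 (2008).
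\bibitem{DGR} A. Dudek, J. Grytczuk and A. Ruci\'nski, Multiple twins in permutations, arXiv:2107.06974.
\bibitem{ES} P. Erd\H{o}s and G. Szekeres, A combinatorial problem in geometry, \emph{Compositio Math.} 2 (1935).
\bibitem{HK} X. He and M. Kwan, Universality of random permutations, \emph{Bull. Lond. Math. Soc.} 52 (2020); arXiv:1911.12878.
\bibitem{JKKT} V. Jel\'inek, I. Kantor, J. Kyn\v{c}l and M. Tancer, On the growth of the M\"obius function of permutations, \emph{J. Combin. Theory Ser. A} 169 (2020); arXiv:1809.05774.
\bibitem{SV} B. E. Sagan and V. Vatter, The M\"obius function of a composition poset, \emph{J. Algebraic Combin.} 24 (2006).
\bibitem{Smi16} J. P. Smith, Intervals of permutations with a fixed number of descents are shellable, \emph{Discrete Math.} 339 (2016); arXiv:1405.2560.
\bibitem{Smi17} J. P. Smith, A formula for the M\"obius function of the permutation poset based on a topological decomposition, \emph{Adv. in Appl. Math.} 91 (2017); arXiv:1506.04406.
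\bibitem{Smi19} J. P. Smith, On the M\"obius function and topology of general pattern posets, arXiv:1705.08676.
\bibitem{ST} E. Steingr\'imsson and B. E. Tenner, The M\"obius function of the permutation pattern poset, \emph{J. Comb.} 1 (2010); arXiv:0902.4011.
\end{thebibliography}

\end{document}
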